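# Degrees of Freedom Region of the MIMO X Channel for All Channel Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the degrees of freedom region of the two-user MIMO X channel for every choice of fixed real or complex channel matrices, with no assumption on sizes, ranks or genericity. The description consists of finitely many linear inequalities, whose constants are ranks, and one convex constraint per receiver that depends only on a rational number $\lambda$. The region is an explicit polytope unless scaling one link by a nonzero rational lowers the rank of the overall channel matrix. With $M$ antennas at each node and invertible links, the total is $4M/3$ if and only if no *rational* eigenvalue of the product channel matrix has more than $2M/3$ independent eigenvectors. Otherwise we express the loss exactly through one scalar entropy constant. The convex constraint cannot be avoided: for a single-antenna channel with a rational cross ratio other than $0,\pm1$, the region is not even semialgebraic. We also find, for all matrices, the region achieved by beamforming and the region with shared messages.

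## I. Introduction

Interference alignment allows two distributed transmitters and two distributed receivers to exchange more degrees of freedom (DoF) than the embedded multiple access, broadcast and interference channels provide. The gain depends on the channel matrices, and most exact results assume that these are generic. That assumption excludes low-rank links, parallel subchannels with repeated gains, and channels with integer coefficients. In this paper we remove it.

Following Maddah-Ali, Motahari and Khandani [2], Jafar and Shamai [1] gave an outerbound consisting of eight linear inequalities and achieved its integer points for generic matrices. For invertible $M\times M$ links they achieved $4M/3$ DoF whenever
$$\mathbf F=\mathbf H_{11}^{-1}\mathbf H_{12}\mathbf H_{22}^{-1}\mathbf H_{21}\tag{1}$$
is nondefective and has no eigenvalue of multiplicity above $2M/3$. They suggested that the multiplicity condition might be necessary.

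For $M=1$, the value $4/3$ was later achieved for almost all complex gains [3] and almost all real gains [4], with a constant-gap refinement outside an outage set [5]. Agustin and Vidal [6] showed that the sum bound of [1] is generically tight for all antenna numbers, and gave achievable results for rank-deficient links. The closest earlier result is that of Wang and Varanasi [7]. They proved that the whole outerbound of [1] is achievable for generic complex matrices, and extended this to nine messages.

For individual channels, arithmetic is known to matter. Etkin and Ordentlich [8] showed that rational gains reduce the DoF of interference channels with three or more users. Wu, Shamai and Verdú [9] and Stotz and Bölcskei [10] related the DoF of interference channels to entropies of linear combinations. Krishnamurthy and Jafar [11] found that the linear capacity of the scalar finite-field X channel depends on whether its cross ratio lies in the prime field.

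### A. The MIMO X channel

Transmitter $j$ has $M_j$ antennas, receiver $i$ has $N_i$ antennas, and
$$Y_i=y_i+Z_i,\qquad y_i=\mathbf H_{i1}X_1+\mathbf H_{i2}X_2,\qquad i=1,2.$$
The real matrices $\mathbf H_{ij}$ are arbitrary, fixed and known everywhere. The noise is standard Gaussian, and each transmitter has average power $P$. Transmitter $j$ sends an independent uniform message $W_{ij}$ to receiver $i$, using a deterministic encoder.

The region $\mathcal D$ is the closed set of tuples $d=(d_{ij})$ for which there are achievable rates with $R_{ij}(P)/(\frac12\log P)\to d_{ij}$. We write $\eta^\star=\max_{\mathcal D}\sum d_{ij}$.

A complex channel is a real channel of twice the size. Our characterizations are homogeneous, so they also hold for complex channels, with complex dimensions and the normalization $\log P$.

### B. Overview of results

Theorem 1 determines $\mathcal D$ for all matrices. Its converse reduces any code to a pair of independent integer random variables per receiver. Its achievability scheme superposes many randomly beamformed layers and needs no Diophantine condition.

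Theorem 2 shows that $\mathcal D$ is an explicit polytope unless a certain matrix pencil loses rank at a rational point other than $0$ and $1$. Theorem 3 gives the region of beamforming schemes.

Theorem 4 evaluates $\eta^\star$ for invertible links. The multiplicity condition of [1], read as a condition on eigenspaces, turns out to be necessary and sufficient for complex beamforming. For general codes only rational eigenvalues count.

We do not find the numerical value of the scalar constant that governs the rational case. Theorem 5 shows that our scalar problem is equivalent to the single-antenna channel itself, and that in general no finite list of polynomial inequalities describes the region. Theorem 6 treats shared messages.

*Notation.* Logarithms are binary. The receiver other than $i$ is always $k=3-i$. We write $W_i=(W_{i1},W_{i2})$, $x^+=\max(x,0)$, and $\mathbb F^\times$ for the nonzero elements of a field.

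## II. The Scalar Alignment Problem

Fix $\lambda=p/q\in\mathbb Q^\times$ in lowest terms. The *profile* of two independent, finitely supported integer random variables $\xi,\zeta$ is
$$(a_1,a_2,h,\sigma)=\big(H(\xi),\ H(\zeta),\ H(\xi+\zeta),\ H(\xi,\zeta\mid\xi+\lambda\zeta)\big).$$
Here $h$ is the interference caused at a receiver that sees $\xi+\zeta$, and $\sigma$ is the ambiguity left at a receiver that sees $\xi+\lambda\zeta$. Let $\mathcal K_\lambda$ be the closure of the set of nonnegative multiples of profiles.

**Lemma 1.**

1. $\mathcal K_\lambda$ is a convex cone. It contains the conditional profile of any two finitely supported integer vectors that are independent given a third variable.
2. It contains $(1,0,1,0)$, $(0,1,1,0)$ and $(1,1,1,1)$.
3. Its points satisfy $\sigma\le\min(a_1,a_2)$ and $\max(a_1,a_2)\le h\le a_1+a_2$.
4. Exchanging $a_1$ and $a_2$ maps $\mathcal K_\lambda$ onto $\mathcal K_{1/\lambda}$.

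*Proof.* The linear map $x\mapsto\sum_t x_tB^t$ is injective on any given finite subset of $\mathbb Q^n$ when the integer $B$ is large. Profiles of vectors are therefore profiles. Concatenating independent pairs adds profiles, which gives convexity, and conditional profiles are averages of profiles.

The first two points in part 2 come from making one variable constant. For the third, take both uniform on $\{1,\dots,m\}$, divide by $\log m$ and let $m\to\infty$. Parts 3 and 4 follow from independence and the definition. ∎

Define
$$\varphi_\lambda(a_1,a_2)=\min\{h:(a_1,a_2,h,0)\in\mathcal K_\lambda\},\qquad c(\lambda)=\sup_{\xi,\zeta}\frac{H(\xi+\lambda\zeta)}{H(\xi+\zeta)},$$
where $\xi,\zeta$ are not both constant. This ratio appears in [9] for a three-user interference channel. Clearly $1\le c(\lambda)=c(1/\lambda)\le2$ and $c(1)=1$.

We use the following inequality from [9]; see also [12]. There is an absolute constant $C_0$ such that, with $\tau=C_0\log(2|pq|)$, all independent $\xi,\zeta$ satisfy
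$$H(q\xi+p\zeta)-H(\xi+\zeta)\le\tau\big(2H(\xi+\zeta)-H(\xi)-H(\zeta)\big).\tag{2}$$
Since $H(\xi)+H(\zeta)\ge H(q\xi+p\zeta)$, it gives
$$c(\lambda)\le2-\frac1{1+\tau}<2.\tag{3}$$
In the other direction, let $m=\max(|p|,|q|)\ge2$. Uniform variables on $\{1,\dots,m\}$ give $c(\lambda)\ge2\log m/\log(2m-1)$. Thus $2-c(\lambda)$ has order $1/\log m$.

**Lemma 2.** Write $c=c(\lambda)$. Every point of $\mathcal K_\lambda$ satisfies
$$h\ge\sigma+\varphi_\lambda(a_1-\sigma,a_2-\sigma)\ge\varphi_\lambda(a_1-\sigma,a_2),\tag{4}$$
$$a_1+a_2\le ch+(2-c)\sigma.\tag{5}$$
Moreover, $\mathcal K_\lambda$ contains a point $(b_1,b_2,1,0)$ with $b_1+b_2=c$.

*Proof.* The cone is closed, so it suffices to prove the first inequality of (4) for a profile. Choose a prime $\pi\nmid pq$ larger than the diameter of the support of $\xi$. Let $\xi^n,\zeta^n$ consist of independent copies.

The Slepian–Wolf theorem for linear codes [13] gives additive maps $f:\mathbb Z^n\to\mathbb F_\pi^{m_n}$ with
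$$m_n\log\pi=n\sigma+o(n),\qquad H\big(\xi^n\mid\xi^n+\lambda\zeta^n,f(\xi^n)\big)=o(n).$$
Hence $H(f(\xi^n)\mid\xi^n+\lambda\zeta^n)\ge n\sigma-o(n)$. The same holds for $f(\zeta^n)$, because the conditioning reveals $qf(\xi^n)+pf(\zeta^n)$. So the independent variables $f(\xi^n)$ and $f(\zeta^n)$, and their sum $f(\xi^n+\zeta^n)$, each have entropy $n\sigma+o(n)$.

Condition on $f(\xi^n)$ and $f(\zeta^n)$. The vectors remain independent. Their conditional profile, divided by $n$, has a limit point $(a_1-\sigma,a_2-\sigma,h',0)$ with $h'\le h-\sigma$. This proves the first inequality. The second follows by adding $\sigma(0,1,1,0)$ to a minimizer.

By the definition of $c$, we have $a_1+a_2-\sigma\le ch$ on the cone. Thus $\varphi_\lambda(b_1,b_2)\ge(b_1+b_2)/c$, and (4) gives (5). Finally, (4) shows that the supremum of $(b_1+b_2)/\varphi_\lambda(b_1,b_2)$ is $c$. It is attained because the slice $h=1$ of the cone is compact. ∎

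## III. Degrees of Freedom Region for the MIMO X Channel

Let $J_i=\operatorname{Im}\mathbf H_{i1}\cap\operatorname{Im}\mathbf H_{i2}$. For the message $W_{ij}$ consider the nested transmit spaces
$$T^0_{ij}=\{0\},\quad T^1_{ij}=\ker\mathbf H_{kj},\quad T^2_{ij}=\{v:\mathbf H_{kj}v\in J_k\},\quad T^3_{ij}=\mathbb R^{M_j}.$$
Directions in $T^1_{ij}$ are zero forced at receiver $k$, and directions in $T^2_{ij}$ can be aligned there. Put
$$S^\alpha_{ij}=\mathbf H_{ij}T^\alpha_{ij},\qquad S_i^{\alpha\beta}=S^\alpha_{i1}+S^\beta_{i2}.$$
The space of aligned pairs is $\mathcal A_i=\{(v_1,v_2):\mathbf H_{k1}v_1=\mathbf H_{k2}v_2\}$. Its two projections are $T^2_{i1}$ and $T^2_{i2}$. For $\mu\ne0$ define
$$\Gamma_i(\mu)=\{\mu\mathbf H_{i1}v_1-\mathbf H_{i2}v_2:(v_1,v_2)\in\mathcal A_i\},\qquad \varrho(\mu)=\operatorname{rank}\begin{bmatrix}\mu\mathbf H_{11}&\mathbf H_{12}\\ \mathbf H_{21}&\mathbf H_{22}\end{bmatrix}.$$

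**Theorem 1.** Let $\lambda$ minimize $\varrho$ over $\mathbb Q^\times$, and put $\lambda_1=\lambda$, $\lambda_2=1/\lambda$. Then $d\in\mathcal D$ if and only if there are nonnegative numbers $z_{ij},a_{ij},s_{ij},h_i,\sigma_i$ with
$$d_{ij}=z_{ij}+a_{ij}+s_{ij},\qquad(a_{i1},a_{i2},h_i,\sigma_i)\in\mathcal K_{\lambda_i},\tag{6}$$
such that the following hold for $i=1,2$, where $(x^0_{ij},x^1_{ij},x^2_{ij},x^3_{ij})=(0,\,z_{ij},\,z_{ij}+a_{ij},\,d_{ij})$:
$$x^\alpha_{i1}+x^\beta_{i2}\le\dim S_i^{\alpha\beta}\qquad(0\le\alpha,\beta\le2),\tag{A}$$
$$x^\alpha_{i1}+x^\beta_{i2}+h_k+\mathbf 1_{\alpha=3}\,s_{k1}+\mathbf 1_{\beta=3}\,s_{k2}\le\dim(S_i^{\alpha\beta}+J_i)\qquad(0\le\alpha,\beta\le3),\tag{B}$$
$$z_{i1}+z_{i2}+\sigma_i\le\varrho(\lambda)-\operatorname{rank}[\mathbf H_{k1}\ \mathbf H_{k2}].\tag{C}$$

The numbers $z,a,s$ measure the zero-forced, aligned and remaining parts of each message. By (4) one may always take $h_i=\sigma_i+\varphi_{\lambda_i}(a_{i1}-\sigma_i,a_{i2}-\sigma_i)$. So $\mathcal D$ is determined by finitely many ranks and the scalar function $\varphi_\lambda$.

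The next lemma is the reason that a single rational number suffices.

**Lemma 3.** Let $\mu\ne\mu'$ be nonzero.

1. $\dim\Gamma_1(\mu)=\varrho(\mu)-\operatorname{rank}[\mathbf H_{21}\ \mathbf H_{22}]$ and $\dim\Gamma_2(1/\mu)=\varrho(\mu)-\operatorname{rank}[\mathbf H_{11}\ \mathbf H_{12}]$.
2. $S_i^{11}\subseteq\Gamma_i(\mu)$ and $\Gamma_i(\mu)+\Gamma_i(\mu')=S_i^{22}$.
3. $2\dim(\Gamma_i(\mu)+J_i)\ge\dim(S_i^{11}+J_i)+\dim(S_i^{22}+J_i)$.
4. If $\mu\ne\lambda_i$ is rational, then $2\dim\Gamma_i(\mu)\ge\dim S_i^{11}+\dim S_i^{22}$.

*Proof.* The space $\Gamma_i(\mu)$ is the image of $\ker[\mathbf H_{k1}\ \mathbf H_{k2}]$ under $[\mu\mathbf H_{i1}\ \mathbf H_{i2}]$. This gives part 1, after scaling the first block column when $i=2$. Part 2 follows from $T^1_{i1}\times T^1_{i2}\subseteq\mathcal A_i$ and from the projections of $\mathcal A_i$.

Modulo $J_i$, the images of $\mathbf H_{i1}$ and $\mathbf H_{i2}$ form a direct sum. Scaling its first summand shows that $\dim(\Gamma_i(\mu)+J_i)$ does not depend on $\mu$. Part 3 now follows from part 2 and the identity $\dim U+\dim U'=\dim(U\cap U')+\dim(U+U')$. Part 4 follows in the same way, using $\dim\Gamma_i(\mu)\ge\dim\Gamma_i(\lambda_i)$. ∎

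### A. Outerbound

We prove that (6) and (A)–(C) are necessary for every $\lambda\in\mathbb Q^\times$, whether or not it minimizes $\varrho$.

Take a sequence of codes of lengths $n$, with $P\to\infty$, vanishing error probability, and normalized rates tending to $d$. A *signal* is a fixed linear function of $(X_1,X_2)$, evaluated at all $n$ times. Inside an entropy, a signal stands for its componentwise integer part, as in deterministic approximations [14].

Let $\bar H$ denote the limit of entropy divided by $\frac n2\log P$. Only finitely many bounded quantities occur, so the limits exist along a subsequence.

**Lemma 4.** Any signals $\Phi,\Psi$ satisfy $\bar H(\Phi\mid\Psi)\le\dim\Phi(\ker\Psi)$. Also $\bar H(W_i\mid y_i)=0$.

*Proof.* Write $\Phi=\mathbf C\Psi+\mathbf C'\Phi'$, where $\Phi'$ has $m=\dim\Phi(\ker\Psi)$ components. The integer parts of $\Psi$ and $\Phi'$ determine that of $\Phi$ up to $2^{O(n)}$ possibilities. By the power constraint, $H(\lfloor\Phi'\rfloor)\le\frac{mn}2\log P+O(n)$. This proves the first claim.

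The second follows from Fano's inequality. Indeed $I(W_i;Y_i\mid\lfloor y_i\rfloor)=O(n)$, because $Y_i-\lfloor y_i\rfloor$ is the output of a Gaussian channel with bounded input. ∎

In particular, a linear function of given signals has zero conditional $\bar H$-entropy. We may therefore treat linear relations between signals as exact.

*Step 1: the parameters.* Fix $i$. Decompose $\mathbf H_{kj}X_j=A_j+B_j$ with $A_j\in J_k$ and $B_j\perp J_k$. The spaces containing $B_1$ and $B_2$ intersect trivially, so $y_k$ is linearly equivalent to $(A_1+A_2,B_1,B_2)$. Define
$$z_{ij}=\bar H(W_{ij}\mid A_j,B_j,W_k),\quad a_{ij}=\bar H(A_j\mid B_j,W_k),\quad s_{ij}=\bar H(B_j\mid W_k),$$
$$h_i=\bar H(A_1+A_2\mid B_1,B_2,W_k),\qquad\sigma_i=\bar H(A_1,A_2\mid A_1+\lambda_iA_2,B_1,B_2,W_k).$$
The chain rule gives $d_{ij}=z_{ij}+a_{ij}+s_{ij}$.

Given $W_k$, the pairs $(W_{i1},X_1)$ and $(W_{i2},X_2)$ are independent. Hence $\lfloor A_1\rfloor$ and $\lfloor A_2\rfloor$ are independent given $(\lfloor B_1\rfloor,\lfloor B_2\rfloor,W_k)$. For rational $\mu$, the vectors $\lfloor A_1\rfloor+\mu\lfloor A_2\rfloor$ and $\lfloor A_1+\mu A_2\rfloor$ determine each other up to $2^{O(n)}$ possibilities. Lemma 1 now gives (6).

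*Step 2: one inequality for each subspace.* Let $U\subseteq\mathbb R^{N_i}$, and let $\tilde y$ be the projection of $y_i$ onto $U^\perp$. By Lemma 4,
$$\dim U\ge\bar H(y_i\mid\tilde y)=\bar H(W_i,y_i\mid\tilde y)\ge\bar H(W_i\mid\tilde y,W_k)+\bar H(y_i\mid\tilde y,W_i).\tag{7}$$

*Step 3: the first term.* Let $Q^0_j=X_j$, $Q^1_j=(A_j,B_j)$, $Q^2_j=B_j$ and $Q^3_j=0$. As a function of $X_j$, the signal $Q^\alpha_j$ has kernel $T^\alpha_{ij}$. If $U\supseteq S_i^{\alpha\beta}$, then $\tilde y$ is a linear function of $(Q^\alpha_1,Q^\beta_2)$. By conditional independence, the first term of (7) is at least
$$\bar H(W_{i1}\mid Q_1^\alpha,W_k)+\bar H(W_{i2}\mid Q_2^\beta,W_k)\ge x^\alpha_{i1}+x^\beta_{i2}.$$
This proves (A).

Next suppose that $U\supseteq\Gamma_i(\lambda_i)$. If $A_1+\lambda_iA_2$, $B_1$ and $B_2$ all vanish, then $(X_1/\lambda_i,-X_2)\in\mathcal A_i$, and so $y_i\in U$. Thus $\tilde y$ is a linear function of these three signals, and the first term is at least
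$$\bar H(W_i\mid A_1+\lambda_iA_2,B_1,B_2,W_k)=\sigma_i+z_{i1}+z_{i2}.$$
Together with Lemma 3, this proves (C).

*Step 4: the second term.* Take $U=S_i^{\alpha\beta}+J_i$. Let $A'_j,B'_j$ be the signals of Step 1 with $i$ and $k$ exchanged, so that $y_i$ is equivalent to $(A'_1+A'_2,B'_1,B'_2)$.

Since $U\supseteq J_i$, the signal $\tilde y$ is a linear function of $(B'_1,B'_2)$. It does not involve $B'_1$ if $\alpha=3$, and it does not involve $B'_2$ if $\beta=3$. Conditioning on the $B'_j$ that remain gives
$$\bar H(y_i\mid\tilde y,W_i)\ge h_k+\mathbf 1_{\alpha=3}\,s_{k1}+\mathbf 1_{\beta=3}\,s_{k2}.$$
Adding the bound of Step 3 proves (B). ∎

### B. Innerbound

The following lemma shows that random superposition succeeds unless some subspace of the receiver is overloaded.

**Lemma 5.** Let $u$ be a finitely supported random vector in $\mathbb Z^m$. Let $G$ be a linear map from a Euclidean space $\Theta$ to $\mathbb R^{N\times m}$. For a subspace $U\subseteq\mathbb R^N$ put
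$$K(U)=\{\kappa\in\mathbb Q^m:G(\theta)\kappa\in U\text{ for all }\theta\},\qquad H_U=H(u\mid u\bmod K(U)).$$
Suppose that $t>0$ and $tH_U\le\dim U+\varepsilon$ for every $U$. Let
$$Y=g\sum_{l=1}^LG(\theta_l)u_l+Z,\qquad\log g=L/t+o(L).$$
Here the $u_l$ are copies of $u$, the $\theta_l$ are uniform on the unit ball of $\Theta$, $Z$ is standard Gaussian, and all are independent. Then
$$H(u^L\mid Y,\theta^L)\le\varepsilon L/t+o(L).$$

*Proof.* Let $\mathcal U$ be the finite family of all sums of spaces $G(\Theta)\kappa$, where $\kappa$ is a difference of support points of $u$. Fix $\gamma>0$. Call a sequence $w^L$ of support points *typical* if
$$\prod_l\Pr\big(u=w_l\mid u-w_l\in K(U)\big)\ge2^{-L(H_U+\gamma)}\quad\text{for all }U\in\mathcal U.$$
At most $2^{L(H_U+\gamma)}$ typical sequences have a prescribed sequence of cosets modulo $K(U)$.

The receiver lists all typical $w^L$ with $\|Y-g\sum_lG(\theta_l)w_l\|\le L$. By the law of large numbers, the list contains $u^L$ with probability $1-o(1)$.

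Fix $u^L$, $Z$ and a candidate $w^L$. Put $U=\sum_lG(\Theta)(w_l-u_l)\in\mathcal U$. Then $w_l-u_l\in K(U)$ for every $l$.

The vector $\sum_lG(\theta_l)(w_l-u_l)$ has a density on $U$ bounded by a constant independent of $L$, $u^L$ and $w^L$. To see this, choose at most $N$ terms whose spaces already span $U$. Their sum is the image of a uniform distribution on a product of balls under one of finitely many surjections onto $U$, so it has bounded density. Adding the other, independent, terms preserves the bound.

Thus $w^L$ is listed with probability $O((L/g)^{\dim U})$. The expected list size is at most
$$\sum_{U\in\mathcal U}2^{L(H_U+\gamma)}\,O\big((L/g)^{\dim U}\big)\le2^{L(\varepsilon/t+\gamma)+o(L)}.$$
Fano's inequality for lists and Jensen's inequality bound the equivocation by $L(\varepsilon/t+\gamma)+o(L)$. Since $\gamma$ is arbitrary, the lemma follows. ∎

*Proof of achievability in Theorem 1.* Fix $\delta>0$. Choose $t>0$ and twelve independent, finitely supported integer symbols $\xi^z_{ij},\xi^a_{ij},\xi^s_{ij}$ such that, to within $\delta$:

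- $tH(\xi^z_{ij})=z_{ij}$ and $tH(\xi^s_{ij})=s_{ij}$;
- $t$ times the $\lambda_i$-profile of $(\xi^a_{i1},\xi^a_{i2})$ is $(a_{i1},a_{i2},h_i,\sigma_i)$.

A common small $t$ exists because integer multiples of profiles are profiles.

Let $\theta$ collect the beamforming vectors
$$v^z_{ij}\in T^1_{ij},\qquad(v^a_{i1},v^a_{i2})\in\mathcal A_i,\qquad v^s_{ij}\in\mathbb R^{M_j}.$$
Take $L=\lfloor\frac t2\log P\rfloor$ independent layers of symbols and vectors, with each $\theta_l$ uniform on the unit ball. In one channel use send
$$X_j=g\sum_{l=1}^L\sum_{i=1}^2\big(\xi^z_{ij}v^z_{ij}+\xi^a_{ij}v^a_{ij}+\xi^s_{ij}v^s_{ij}\big)_l,\qquad g=\frac{\sqrt P}{CL}.$$
A large constant $C$ enforces the power constraint for every realization.

Receiver $i$ sees the model of Lemma 5, where $u$ has the following nine independent coordinates.

| Coordinate of $u$ | Range of its column in $G(\theta)$ |
|---|---|
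| $\xi^z_{ij}$, for $j=1,2$ | $S^1_{ij}$ |
| $\xi^s_{ij}$ and $\xi^s_{kj}$, for $j=1,2$ | $S^3_{ij}$ |
| $\xi^a_{k1}+\xi^a_{k2}$ | $J_i$ |
| the pair $\xi^a_{i1},\xi^a_{i2}$ | $(\mathbf H_{i1}v_1,\mathbf H_{i2}v_2)$ with $(v_1,v_2)\in\mathcal A_i$ |

The first seven columns and the last pair depend on separate components of $\theta$. So $K(U)$ is the direct sum of the axes of those first seven columns whose range lies in $U$, and of
$$K'=\{\kappa\in\mathbb Q^2:\kappa_1\mathbf H_{i1}v_1+\kappa_2\mathbf H_{i2}v_2\in U\text{ for all }(v_1,v_2)\in\mathcal A_i\}.$$
Let $\alpha,\beta$ be maximal with $S^\alpha_{i1},S^\beta_{i2}\subseteq U$. Then $K'$ contains the first axis exactly when $\alpha\ge2$, and the second exactly when $\beta\ge2$. We verify that $tH_U\le\dim U+O(\delta)$.

*Case 1: $K'$ is zero or is spanned by coordinate axes.* If $J_i\subseteq U$, then $tH_U$ equals the left side of (B) up to $O(\delta)$. Otherwise $\alpha,\beta\le2$, and it equals the left side of (A) up to $O(\delta)$. In both cases the space on the right side lies in $U$.

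*Case 2: $K'$ is spanned by $(\mu,-1)$ with $\mu\in\mathbb Q^\times$.* Now $\Gamma_i(\mu)\subseteq U$ and $\alpha=\beta=1$. Up to $O(\delta)$,
$$tH_U=z_{i1}+z_{i2}+tH(\xi^a_{i1},\xi^a_{i2}\mid\xi^a_{i1}+\mu\xi^a_{i2})+\mathbf 1_{J_i\subseteq U}\,h_k.$$
If $\mu=\lambda_i$ and $J_i\not\subseteq U$, apply (C).

Otherwise bound the entropy term by $(a_{i1}+a_{i2})/2+O(\delta)$, and average the inequalities with indices $(1,1)$ and $(2,2)$. When $J_i\subseteq U$, use (B) and part 3 of Lemma 3. When $J_i\not\subseteq U$, use (A) and part 4.

Lemma 5 therefore applies at both receivers. For each $P$, fix $\theta^L$ so that the sum of the two equivocations is at most its mean. The symbols belonging to $W_{ij}$ then have mutual information at least $(d_{ij}-O(\delta)-o(1))\frac12\log P$ with $Y_i$. Independent random codebooks achieve these four rates over the resulting memoryless channel, with each decoder treating the other messages as noise. Letting $\delta\to0$ completes the proof. ∎

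## IV. Polyhedral Regions and Beamforming

Let $\mathcal P(\nu)$ be the region defined as in Theorem 1 with two changes. The cone condition is replaced by $a_{i1}=a_{i2}=h_i=\sigma_i$, and $\varrho(\lambda)$ is replaced by the integer $\nu$. This region is the projection of a bounded linear system with integer data, so it is a rational polytope. Write $\varrho_{\mathbb F}=\min_{\mu\in\mathbb F^\times}\varrho(\mu)$.

**Theorem 2.** For all channel matrices,
$$\mathcal P(\varrho_{\mathbb Q})\subseteq\mathcal D\subseteq\mathcal P(\varrho(1)).$$
In particular, $\mathcal D=\mathcal P(\varrho(1))$ unless $\varrho(\mu)<\varrho(1)$ for some $\mu\in\mathbb Q^\times$.

*Proof.* The first inclusion holds because $(1,1,1,1)\in\mathcal K_{\lambda_i}$.

For the second, apply Section III-A with $\lambda=1$, so that $\sigma_i=a_{i1}+a_{i2}-h_i$. Move the amount $a_{ij}-\sigma_i$ from $a_{ij}$ to $s_{ij}$, and replace $h_i$ by $\sigma_i$. No $x^\alpha_{ij}$ increases. In (B), the net effect is to replace the old $h_k$ by $\sigma_k$, $a_{k1}$, $a_{k2}$ or $h_k$, according to which indices equal $3$. Each of these is at most $h_k$. ∎

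For example, let each $\mathbf H_{ij}$ be a product of $N_i\times r_{ij}$ and $r_{ij}\times M_j$ factors, with all entries having a joint density. For each fixed $\mu\ne0$, the rank $\varrho(\mu)$ almost surely takes its largest possible value, and that value does not depend on $\mu$. Theorem 2 thus gives the exact region of the generic rank-deficient channel, for all sizes and all four ranks.

Now let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let the matrices have entries in $\mathbb F$. A *beamforming scheme* over $n$ channel uses consists of subspaces $V_{ij}\subseteq\mathbb F^{M_j}\otimes\mathbb F^n$. At receiver $i$, each $V_{ij}$ must be mapped injectively, and
$$\mathbf H_{i1}V_{i1},\qquad\mathbf H_{i2}V_{i2},\qquad\mathbf H_{i1}V_{k1}+\mathbf H_{i2}V_{k2}$$
must form a direct sum. The scheme achieves $d_{ij}=\dim V_{ij}/n$.

**Theorem 3.** The closure of the region achieved by beamforming over $\mathbb F$ is $\mathcal P(\varrho_{\mathbb F})$.

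*Proof (converse).* Lift a basis of $\mathbf H_{k1}V_{i1}\cap\mathbf H_{k2}V_{i2}$ to $n\sigma_i$ aligned pairs. Add a basis of $V_{ij}\cap\ker\mathbf H_{kj}$, of size $nz_{ij}$. Complete to a basis of $V_{ij}$ with $ns_{ij}$ further vectors. The common images of the pairs and the images of the further vectors form a basis of the interference at receiver $k$.

At each receiver, the interference basis and the images of the desired basis vectors are jointly independent. Counting those that lie in $S_i^{\alpha\beta}\otimes\mathbb F^n$ and in $(S_i^{\alpha\beta}+J_i)\otimes\mathbb F^n$ gives (A) and (B).

For every $\mu\in\mathbb F^\times$, the images of the zero-forced vectors and the vectors $\mu\mathbf H_{i1}v_1-\mathbf H_{i2}v_2$ are independent and lie in $\Gamma_i(\mu)\otimes\mathbb F^n$. This gives (C).

*Proof (achievability).* We use the noncommutative rank theorem [15]. Let $\mathcal B$ be a linear space of $N\times N$ matrices over an infinite field, and let $\mathcal BK$ be the span of the images of a subspace $K$. If $\dim\mathcal BK\ge\dim K$ for every $K$, then $\mathcal B\otimes\mathbb F^{n\times n}$ contains an invertible matrix for some $n$. Appending unconstrained columns gives the same statement for $N\times m$ matrices, with "injective" in place of "invertible".

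It suffices to treat rational parameters. A symbol extension multiplies all dimensions by its length, so we may assume that the parameters are integers. Use $z_{ij}$ zero-forced streams, $\sigma_i$ aligned pairs and $s_{ij}$ unrestricted streams. Let $G(\theta)$ have one column for each desired stream, each unrestricted interfering stream, and each interfering pair.

Define $K(U)$ over $\mathbb F$. The two cases of Section III-B, with dimensions in place of entropies, give $\dim K(U)\le\dim U$. Here (C) is available for every $\mu\in\mathbb F^\times$.

Put $\mathcal B=G(\Theta)$. Every subspace $K$ lies in $K(\mathcal BK)$, so the hypothesis of the rank theorem holds. Each receiver matrix is therefore injective for some choice of beamformers on some extension. On a common multiple of the two extension lengths, these are two nonempty Zariski-open conditions, and they hold simultaneously. ∎

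## V. Equal Antennas at All Nodes

### A. Total degrees of freedom

**Theorem 4.** Let all four matrices be invertible and of size $M\times M$, and let $\mathbf F$ be given by (1). Let $\lambda\in\mathbb Q^\times$ minimize $r=\operatorname{rank}(\mathbf F-\lambda\mathbf I)$, and put $c=c(\lambda)$. Then
$$\eta^\star=\frac{4M}3-\frac{2(2-c)}{1+c}\Big(\frac M3-r\Big)^+.$$

*Proof.* Here $S^1_{ij}=\{0\}$, while $S^2_{ij}$, $S^3_{ij}$ and $J_i$ are the whole space. A Schur complement gives $\varrho(\mu)=M+\operatorname{rank}(\mathbf F-\mu\mathbf I)$.

Condition (A) forces $z_{ij}=0$. By adding $s_{i1}(1,0,1,0)+s_{i2}(0,1,1,0)$ to the point of the cone, we may take $s_{ij}=0$. Theorem 1 becomes
$$(d_{i1},d_{i2},h_i,\sigma_i)\in\mathcal K_{\lambda_i},\qquad\sigma_i\le r,\qquad d_{i1}+d_{i2}+h_k\le M.\tag{8}$$

Let $\eta=\sum d_{ij}$ and $h=h_1+h_2$. Then $\eta+h\le2M$. Lemma 1 gives $\eta\le2h$, and (5) gives $\eta\le ch+2(2-c)r$. Hence
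$$\eta\le\min\Big(\frac{4M}3,\ \frac{2cM+2(2-c)r}{1+c}\Big),$$
which is the stated expression.

For equality, put $r'=\min(r,M/3)$. For receiver 1 use the point
$$r'(1,1,1,1)+\frac{M-3r'}{1+c}(b_1,b_2,1,0),$$
with $b_1,b_2$ from Lemma 2. For receiver 2 exchange $b_1$ and $b_2$. ∎

**Corollary 1.** For invertible $M\times M$ links, $\eta^\star=4M/3$ if and only if no rational eigenvalue of $\mathbf F$ has an eigenspace of dimension above $2M/3$. In that case $\mathcal D$ is the entire outerbound of [1].

*Proof.* The first claim follows from Theorem 4 and (3). The outerbound says that any three of the $d_{ij}$ sum to at most $M$. It is the convex hull of the origin, the four points giving $M$ to one message, and $(M/3,M/3,M/3,M/3)$. All of these are achievable when $r\ge M/3$. ∎

The same computation with Theorem 3 shows that beamforming over $\mathbb F$ achieves a total of exactly
$$\min\Big(\frac{4M}3,\ M+\min_{\mu\in\mathbb F^\times}\operatorname{rank}(\mathbf F-\mu\mathbf I)\Big).$$
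Consider a complex channel in which $\mathbf F$ has an eigenspace of dimension above $2M/3$. Complex beamforming then always falls short of $4M/3$. Asymmetric complex signaling [3] falls short exactly when the eigenvalue is real. General codes fall short exactly when it is rational. Nondefectiveness is never needed.

### B. One antenna and a rational cross ratio

For $M=1$, Corollary 1 gives $4/3$ for every $F\notin\mathbb Q$. The rational values behave quite differently.

**Theorem 5.** Let $M=1$ and $F=\lambda\in\mathbb Q\setminus\{0,1\}$. Then $\mathcal D$ determines $\varphi_\lambda$, and $\mathcal D$ is not a polytope. If $\lambda\ne-1$, then $\mathcal D$ is not semialgebraic.

*Proof.* By (8) with $r=0$, the section of $\mathcal D$ given by $d_{11}=d_{22}=a$ and $d_{12}=d_{21}=b$ is
$$\{(a,b):a+b+\varphi_\lambda(a,b)\le1\}.$$
This determines the homogeneous function $\varphi_\lambda$. Put $\psi(a)=\varphi_\lambda(a,1)-1$, so that $\psi(0)=0$. If $\mathcal D$ is a polytope, then $\psi$ is piecewise linear. If $\mathcal D$ is semialgebraic, then so is $\psi$.

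*Positivity.* We use iterated convolutions, in the spirit of [17], and the Kaimanovich–Vershik inequality [16], [12]. For independent discrete $A,B,C$ it states that
$$H(A+B+C)+H(C)\le H(A+C)+H(B+C).\tag{9}$$
Consider a profile, put $\Delta=h-a_2$, and let $V_m$ be a sum of $m$ independent copies of $\xi$. By (9),
$$H(V_m)\le H(V_m+\zeta)\le a_2+m\Delta.$$
Fix an integer $N\ge1$. By telescoping, some $m\in\{1,2,4,\dots,2^{N-1}\}$ satisfies
$$H(V_{2m})-H(V_m)\le(a_2+2^N\Delta)/N.$$
Let $V,V'$ be independent copies of this $V_m$, independent of $\zeta$. Put $\tau'=1+2\tau$. By (2),
$$H(V/\lambda+V')-H(V')\le\tau'(a_2+2^N\Delta)/N.$$
By (9) again,
$$H(\xi/\lambda+\zeta)\le H(V/\lambda+V'+\zeta)\le H(V/\lambda+V')-H(V')+H(V'+\zeta).$$
The left side is $a_1+a_2-\sigma$. Therefore
$$a_1-\sigma\le2^N\Delta+\tau'(a_2+2^N\Delta)/N.$$
This inequality is linear, so it holds throughout $\mathcal K_\lambda$. Apply it to $(a,1,1+\psi(a),0)$ with $0<a\le1$ and $N=\lceil4\tau'/a\rceil$. It gives $\psi(a)\ge a2^{-N-1}>0$.

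*The case $\lambda\ne-1$.* Replacing $\lambda$ by $1/\lambda$ only exchanges $a$ and $b$, so we may assume that $|p|\ge2$. Take $\xi$ uniform on $\{0,1\}$ and $\zeta$ uniform on $\{1,\dots,2^N\}$. The residue of $q\xi+p\zeta$ modulo $p$ determines $\xi$, and the profile is $(1,N,N+2^{-N},0)$. Thus
$$0<\psi(1/N)\le2^{-N}/N.$$
A positive semialgebraic function on $(0,1]$ is bounded below by a power of $a$ near zero. So $\psi$ is not semialgebraic.

*The case $\lambda=-1$.* Let $\xi$ be Bernoulli with mean $\epsilon$, and let $\Pr(\zeta=m)=2^{-m-1}$ for $m\ge0$. By truncation, their profile lies in $\mathcal K_{-1}$. It has $a_2=2$ and
$$h-a_2=I(\xi;\xi+\zeta)\le\epsilon D(P_{\zeta+1}\|P_\zeta)=\epsilon.$$
The event $\xi-\zeta=1$ has probability $\epsilon/2$ and forces $\xi=1$. Hence
$$a_1-\sigma=I(\xi;\xi-\zeta)\ge\tfrac\epsilon2\log(1/\epsilon).$$
Put $a=(a_1-\sigma)/2$, which tends to zero with $\epsilon$. By (4), $0<\psi(a)/a\le2/\log(1/\epsilon)$. So $\psi$ is not linear near zero. ∎

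## VI. Cooperation Through Shared Messages

Now let each message be held by transmitter 1, transmitter 2 or both. We say that its *origin* is $j=1$, $2$ or $0$, respectively. A message may be wanted by one or both receivers, and a receiver that does not want it may know it in advance. This includes the cognitive settings of [1] and the nine messages of [7].

Let $W_{ij}$, for $j\in\{0,1,2\}$, be the message of origin $j$ that is wanted by receiver $i$ and neither wanted nor known by receiver $k$. Call all other messages *open*. Let $o_{ij}$ be the total DoF of the open messages of origin $j$ that receiver $i$ wants.

**Theorem 6.** For all channel matrices, the DoF region with shared messages is given by Theorem 1 with the following changes.

1. Split $d_{i0}=z_{i0}+s_{i0}$ into nonnegative parts.
2. To the left sides of (A) and (B), add
$$\mathbf 1_{\alpha=3}\,o_{i1}+\mathbf 1_{\beta=3}\,o_{i2}+\mathbf 1_{\alpha,\beta\ge2}\,z_{i0}+\mathbf 1_{\alpha=\beta=3}\,(o_{i0}+s_{i0}+s_{k0}).$$
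3. With $e_i=z_{i0}+z_{i1}+z_{i2}+a_{i1}+a_{i2}-h_i$, require also
$$e_i\le\dim\Gamma_i(1),\qquad e_i+h_k\le\dim(\Gamma_i(1)+J_i).$$

**Corollary 2.** In the setting of Theorem 4, let the message from transmitter 1 to receiver 1 be given either to transmitter 2 or to receiver 2. In both cases the total DoF is
$$\frac{3M}2-\frac{2-c}{c}\Big(\frac M2-r\Big)^+.$$

Thus the equality between transmitter and receiver cognition found in [1] holds for all invertible links, including those for which $3M/2$ is not achievable. Both proofs are in the Appendix.

## VII. Conclusion

The DoF region of every two-user MIMO X channel is determined by finitely many ranks and by one single-antenna channel with a rational cross ratio. If no nonzero rational scaling of a link lowers the overall rank, the ranks alone suffice and the region is a polytope. In general it need not be a polytope, or even semialgebraic.

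What remains open is the evaluation of $\varphi_\lambda$ and $c(\lambda)$ for rational $\lambda\ne1$. This is a problem about two independent integer random variables and no longer involves the channel.

## Appendix

### A. Proof of Theorem 6

*Converse.* Let $O$ denote all open messages, and let $O_i$ denote those known in advance at receiver $i$. After decoding, that receiver knows $\Omega_i=(O,W_{i0},W_i)$.

In Step 1 of Section III-A, replace the conditioning $W_k$ by $C_i=(\Omega_k,W_{i0})$. The two transmitters are again conditionally independent. Put $z_{i0}=\bar H(W_{i0}\mid y_k,\Omega_k)$ and $s_{i0}=d_{i0}-z_{i0}$.

As in Lemma 4, $\bar H(\Omega_i\mid y_i,O_i)=0$. Hence $\dim U\ge\bar H(\Omega_i,y_i\mid\tilde y,O_i)$. Writing $\bar I$ for normalized mutual information, the chain rule and further conditioning give
$$\begin{aligned}\dim U\ge{}&\bar H(W_i\mid\tilde y,C_i)+\bar H(y_i\mid\tilde y,C_k)\\&+\bar H(O\mid\tilde y,O_i)+\bar H(W_{i0}\mid\tilde y,\Omega_k)+\bar I(W_{k0};y_i\mid\tilde y,\Omega_i).\end{aligned}$$
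Steps 3 and 4 apply to the first two terms. The other terms are nonnegative and satisfy the following bounds.

- If $U\supseteq S^3_{ij}$, then $\tilde y$ depends only on the other transmitter. The third term is then at least $o_{ij}$.
- If $U\supseteq\Gamma_i(1)$, then $\tilde y$ is a linear function of $y_k$. The fourth term is then at least $z_{i0}$. This applies whenever $U\supseteq S_i^{22}$.
- If $U\supseteq S_i^{33}$, then $\tilde y=0$. The last three terms are then $o_{i0}+o_{i1}+o_{i2}$, $d_{i0}$ and $s_{k0}$.

These bounds prove (C) and the modified (A) and (B).

For the two new inequalities take $U=\Gamma_i(1)$ and $U=\Gamma_i(1)+J_i$. Step 3, with $1$ in place of $\lambda_i$, bounds the first term below by $e_i-z_{i0}$. The argument of Step 4 bounds the second term below by $h_k$ whenever $U\supseteq J_i$.

*Achievability.* Add further independent symbols to each layer.

- The part $z_{i0}$ uses a joint beamformer in $\ker[\mathbf H_{k1}\ \mathbf H_{k2}]$.
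- The part $s_{i0}$ and each open message use unrestricted beamformers at the transmitters that hold them.

Each receiver subtracts the codewords of the messages it knows. The new columns at receiver $i$ range over $\Gamma_i(1)$ for $z_{i0}$, over $S^3_{ij}$ for $o_{ij}$ with $j=1,2$, and over $S_i^{33}$ for $o_{i0}$, $s_{i0}$ and $s_{k0}$.

Note that $\Gamma_i(1)\subseteq U$ exactly when $(1,-1)\in K'$. In Case 1 of Section III-B, the new columns therefore add precisely the terms of change 2. In Case 2 with $\mu\ne1$, they add nothing. In Case 2 with $\mu=1$, we have $tH_U=e_i+\mathbf 1_{J_i\subseteq U}h_k+O(\delta)$, and change 3 applies. Lemma 5 completes the proof as before. ∎

### B. Proof of Corollary 2

Let $D_i$ be the total DoF wanted by receiver $i$. Absorb $s_{21}$ and $s_{22}$ into the cone, as in Theorem 4. In both settings, Theorem 6 gives $D_1+h_2\le M$ and $D_2\le M$. Lemma 1 and (5) give
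$$h_2\ge\max\Big(\frac{D_2}2,\ \frac{D_2-(2-c)r}c\Big).$$
The resulting bound on $D_1+D_2$ is nondecreasing in $D_2$. Setting $D_2=M$ gives the converse.

For achievability put $r'=\min(r,M/2)$ and
$$(d_{21},d_{22},h_2,\sigma_2)=r'(1,1,1,1)+\frac{M-2r'}c(b_2,b_1,1,0).$$
Set $d_{12}=0$. Give $M-h_2$ DoF to the shared message, as $z_{10}$ in the first setting and as $o_{11}$ in the second.

The only condition that is not immediate is $M-h_2\le\operatorname{rank}(\mathbf F-\mathbf I)$. If $\lambda=1$, then $M-h_2=r'\le r$, as required. If $\lambda\ne1$, then
$$\operatorname{rank}(\mathbf F-\mathbf I)\ge\max(r,M-r)\ge M/2\ge M-h_2.$$
The total is $2M-h_2$, which is the stated value. ∎
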